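# Random Quotients For Frequency Moments

Claude

*Autonomous unpublished manuscript*

**Abstract**

Braverman and Ostrovsky (2010) proved that for $k>2$ the moment $F_k$ of a stream of $m$ elements from $[n]$ can be $(1\pm\epsilon)$-approximated in $O(k^2\epsilon^{-2-4/k}n^{1-2/k}g_t(n)\log(m)\log(nm))$ bits, where $g_t$ is the $t$-fold iterated logarithm and $t$ is any constant. We give a short, self-contained proof, without the factor $g_t(n)$. The algorithm keeps one Count-Sketch of randomly weighted frequencies, as in the precision sampling of Andoni, Krauthgamer and Onak. Its output is a single order statistic. One application of Chebyshev's inequality shows that this statistic is accurate on exact frequencies, and a deterministic observation shows that the errors of the sketch barely move it. All hash functions are pairwise independent.

# 1 Introduction

We work in the streaming model of Alon, Matias and Szegedy [1].

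**Definition 1.1.** *A* stream *$D$ is a list of $m$ elements of $[n]=\{1,\dots,n\}$, read once and in order. The* frequency *$f_i$ is the number of times $i$ occurs in $D$. The $k$-th* frequency moment *is $F_k=\sum_i f_i^k$.*

Throughout, $n,m\ge2$, $0<\epsilon<1$, and $k>2$ is a fixed real number. We write $a=(1\pm\gamma)b$ for $|a-b|\le\gamma b$. The following results are the background to this paper.

- **[Lower bounds:]** Approximating $F_k$ requires $\Omega(n^{1-2/k})$ bits [4, 10].

- **[Subsampling:]** Indyk and Woodruff [16] matched this up to polylogarithmic factors, which were reduced in [6]. Braverman and Ostrovsky [8, Theorem 5.5] obtained the bound in the abstract. They subsample recursively, track the error through the recursion, and then nest the algorithm inside itself repeatedly.

- **[Random scaling:]** Andoni, Krauthgamer and Onak [3] multiply the frequencies by random weights and keep one Count-Sketch [11]. They use $O(k^2\epsilon^{-2-4/k}n^{1-2/k}\log n)$ words. This is the closest work to ours, and the simplest proof of a bound of this strength that we know. Andoni [2] gave a shorter argument for a constant-factor approximation, which takes the maximum of an exponentially scaled vector.

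- **[Sharper bounds:]** More elaborate methods do better. Ganguly [14] improves the dependence on $\epsilon$ with Taylor polynomial estimators. Woodruff, Xie and Zhou [18, Appendix B] improve it by correcting the bias of Andoni's maximum over several levels of accuracy. For $k>3$ and constant $\epsilon$, the logarithms can be removed [7].

**Main Technical Challenge:** After random scaling, the sketch reveals the few largest entries with a small additive error, and $F_k$ must be recovered from them. A maximum tolerates such errors, but it is not concentrated, and repeating an accurate sketch $\epsilon^{-2}$ times costs $\epsilon^{-4}$ overall. A sum over the entries above a threshold is concentrated, but it needs a threshold, and the errors change which entries cross it. In [3] this is handled by the Precision Sampling Lemma. Its weights are maxima of many random variables. Its estimator is randomized, bounded between two auxiliary sums, and then derandomized by conditional expectation. A separate $F_2$ sketch supplies the threshold.

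**Our Results:** We use a statistic that is both concentrated and tolerant of errors, so none of these steps is needed. Put $\kappa=k/(k-2)$. Theorem 5.3 gives a $(1\pm\epsilon)$-approximation of $F_k$, with error probability at most $1/3$, in
$$O\left(\kappa\,k^2\epsilon^{-2-4/k}\,n^{1-2/k}\log(n)\log(m)\right)$$
bits. This implies the theorem of [8] for every $t$, with pairwise independence in place of 4-wise independence. For $m$ polynomial in $n$ the bound is that of [3]; our contribution is the proof.

**Informal Ideas:** Give each element $i$ a random offset $u_i\in(0,1]$, and form the quotients
$$\frac{f_i^k}{u_i},\quad \frac{f_i^k}{u_i+1},\quad \frac{f_i^k}{u_i+2},\quad\dots$$
The number of these that reach a value $T$ is $f_i^k/T$, randomly rounded. So about $F_k/T$ quotients reach $T$ in all, and the $s$-th largest quotient is about $F_k/s$. We take $s=O(\epsilon^{-2})$ and output $s$ times this quotient.

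The first quotients alone would not suffice, since a dominant element would be counted only once. The later quotients correct this at no cost in the sketch. They are computed from the same estimate of $f_i$, and their larger denominators only shrink its error.

**Origins of the Ideas:** Scaling by random $k$-th roots before applying Count-Sketch, and bounding the scaled vector by Markov's and Hölder's inequalities, come from [3]. The first quotients are the priorities of Duffield, Lund and Thorup [13]. Cohen, Pagh and Woodruff [12] recover the top priorities from a sketch, for $k\le2$, and use them in inverse-probability estimates. Analyzing an order statistic by Chebyshev's inequality at two thresholds follows the distinct-elements algorithm of [5]. Tables of quotients are the classical divisor methods of apportionment; versions with random divisors appear in [15], and with random offsets in [9]. We have not seen their $s$-th largest entry used to decode a sketch.

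## 1.1 Roadmap

Section 2 treats exact entries and Section 3 treats approximate ones. Section 5 proves the main theorem. Section 4 is not needed for that proof. It shows that the same statistic also gives the general reduction of [8] from sums to heavy hitters.

# 2 Random Quotients

For a non-negative vector $V=(v_1,\dots,v_n)$ let $|V|=\sum_i v_i$. Set $s=\lceil160/\epsilon^2\rceil$, and let $N$ be the least power of two with $N\ge n$. Let the *offsets* $u_1,\dots,u_n$ be pairwise independent and uniform on $\{1/N,2/N,\dots,1\}$. A random affine map over the field with $N$ elements provides them from $O(\log n)$ bits.

**Definition 2.1.** *The* quotients *of $V$ are the numbers $v_i/(u_i+j)$, for $i\in[n]$ and $j=0,1,2,\dots$. Let $Q(V)$ be the $s$-th largest quotient, counting multiplicities.*

Only the indices $j<s$ are needed to compute $Q(V)$.

**Lemma 2.2.** *For any fixed non-negative $V\ne0$, with probability at least $0.9$,*
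$$s\,Q(V)=(1\pm\epsilon/2)\,|V|.\tag{1}$$

*Proof.* Fix $\lambda\ge1$ and let $X$ be the number of quotients that are at least $|V|/\lambda$. Put $x_i=\lambda v_i/|V|$, so that $\sum_i x_i=\lambda$. Element $i$ contributes one quotient for each $j\ge0$ with $u_i+j\le x_i$. Hence
$$X=\sum_i\Big(\lfloor x_i\rfloor+\mathbf 1\big[u_i\le x_i-\lfloor x_i\rfloor\big]\Big).$$
The $i$-th term has mean between $x_i-1/N$ and $x_i$, and variance at most $x_i$. Thus $|E(X)-\lambda|\le1$ and, by pairwise independence, $Var(X)\le\lambda$. So $E(X-\lambda)^2\le2\lambda$. With $\gamma=\epsilon/2$, Chebyshev's inequality gives
$$P(|X-\lambda|\ge\gamma\lambda)\le\frac{2}{\gamma^2\lambda}.$$

If $sQ(V)>(1+\gamma)|V|$, then for $\lambda=s/(1+\gamma)$ we have $X\ge s=(1+\gamma)\lambda$. If $sQ(V)<(1-\gamma)|V|$, then for $\lambda=s/(1-\gamma)$ we have $X<s=(1-\gamma)\lambda$. The two probabilities sum to at most $4/(\gamma^2s)\le0.1$. □

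# 3 An Extension: Approximate Entries

The next lemma is deterministic, so the errors in it may depend on the offsets in any way.

**Lemma 3.1.** *Let $V=(f_i^k)_{i\in[n]}$ satisfy (1). Let $\hat V=(\hat f_i^k)_{i\in[n]}$, where $\hat f_i\ge0$ and*
$$|\hat f_i-f_i|\le\Delta\,u_i^{1/k}\quad\text{for all } i,\qquad \Delta=\frac{\epsilon}{4k}\Big(\frac{F_k}{2s}\Big)^{1/k}.$$
*Then $s\,Q(\hat V)=(1\pm\epsilon)F_k$.*

*Proof.* Since $u_i+j\ge u_i$, the numbers $\hat f_i/(u_i+j)^{1/k}$ and $f_i/(u_i+j)^{1/k}$ differ by at most $\Delta$. If every number in a list moves by at most $\Delta$, then so does the $s$-th largest. By (1) we have $Q(V)\ge F_k/(2s)$, and therefore
$$\big|Q(\hat V)^{1/k}-Q(V)^{1/k}\big|\le\Delta\le\frac{\epsilon}{4k}\,Q(V)^{1/k}.$$
Taking $k$-th powers, $Q(\hat V)/Q(V)$ lies between $1-\epsilon/4$ and $e^{\epsilon/4}\le1+\epsilon/3$. Combine this with (1), using $(1+\epsilon/2)(1+\epsilon/3)\le1+\epsilon$. □

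# 4 A Generic Algorithm

Here we give a form of the reduction in [8, Theorem 4.2]. Let $V=V(D)\ne0$ be a non-negative vector determined by the stream. Assume that deleting all occurrences of some elements sets their entries to zero and leaves the other entries unchanged.

Let $HH(D,\alpha,\gamma,\delta)$ be an algorithm that, with probability at least $1-\delta$, reports pairs $(i,v_i')$ with $v_i'=(1\pm\gamma)v_i$, including every $i$ with $v_i\ge\alpha|V|$. Put $L=1+\log_2N$.

---

**Algorithm 4.1.** *Quotient Sum$(D,\epsilon)$*

1. For $0\le l<L$, let $D_l$ be the substream of elements $i$ with $u_i\le2^{-l}$. Run $HH(D_l,\frac1{40sL},\frac\epsilon3,\frac1{10L})$ on all of them in parallel.
2. Let $\hat v_i$ be the largest value reported for $i$, or $0$ if there is none.
3. Output $s\,Q(\hat V)$.

---

**Theorem 4.2.** *With probability at least $0.7$, Algorithm 4.1 outputs $(1\pm\epsilon)|V|$. It uses $O(\log n)$ runs of $HH$, with $\alpha=\Theta(\epsilon^2/\log n)$.*

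*Proof.* Let $V_l=V(D_l)$. As in [8], $E\sum_l2^l|V_l|=L|V|$, so Markov's inequality gives $\sum_l2^l|V_l|\le10L|V|$ with probability at least $0.9$. With probability at least $0.7$ this holds, (1) holds, and all runs succeed.

Suppose $i$ owns one of the $s$ largest quotients of $V$. Choose $l$ with $2^{-l-1}<u_i\le2^{-l}$. Then
$$v_i\ge u_i\,Q(V)\ge\frac{2^{-l}|V|}{4s}\ge\frac{|V_l|}{40sL},$$
so run $l$ reports $i$, and $\hat v_i\ge(1-\epsilon/3)v_i$. Also $\hat v_i\le(1+\epsilon/3)v_i$ for every $i$. Hence $Q(\hat V)=(1\pm\epsilon/3)Q(V)$, and (1) completes the proof. □

The analysis in [8] needs $\alpha=\Theta(\epsilon^2/\log^3n)$.

# 5 Approximating $F_k$ in One Pass

We recall Count-Sketch [11] and include its proof. Let $R$ be the least odd integer with $2^R\ge10n$. The sketch of $y\in\mathbb R^n$ has $R$ independent rows of $B$ counters. Each row uses two pairwise independent uniform hash functions $h:[n]\to[B]$ and $\sigma:[n]\to\{-1,1\}$, chosen independently of each other. Counter $b$ holds $C_b=\sum_{l:h(l)=b}\sigma(l)y_l$. The estimate $\hat y_i$ is the median over the rows of $\sigma(i)C_{h(i)}$.

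**Fact 5.1.** *(from [11]) For any fixed $y$, with probability at least $0.9$,*
$$|\hat y_i-y_i|\le4\|y\|_2/\sqrt B\quad\text{for all } i.\tag{2}$$

*Proof.* In one row, the error for $i$ is $\sigma(i)\sum_{l\ne i}\sigma(l)y_l\mathbf 1[h(l)=h(i)]$. The cross terms of its square have mean zero, so its mean square is at most $\|y\|_2^2/B$. Thus the row violates the bound with probability at most $1/16$. The median violates it only if more than half of the rows do, which has probability at most $2^R16^{-R/2}\le1/(10n)$. Take a union bound over $i$. □

Let $B$ be the least power of two with
$$B\ge40\kappa\,(16k/\epsilon)^2\,(2s)^{2/k}\,n^{1-2/k}.$$
Then $B=O(\kappa k^2\epsilon^{-2-4/k}n^{1-2/k})$. If $B\ge n$, we store all frequencies exactly in $O(B\log m)$ bits. Otherwise we run the following algorithm.

---

**Algorithm 5.2.** *Quotient $F_k(D,\epsilon)$*

1. Draw the offsets, and define the integer weights $w_i=\lceil u_i^{-1/k}\rceil$.
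2. With independent randomness, maintain a Count-Sketch of $y=(w_if_i)_{i\in[n]}$: when $i$ arrives, add $\sigma(i)w_i$ to $C_{h(i)}$ in each row. Give up if a counter exceeds $100m$ in absolute value.
3. Put $\hat f_i=|\hat y_i|/w_i$. Output $s$ times the $s$-th largest of the numbers $\hat f_i^k/(u_i+j)$, for $i\in[n]$ and $0\le j<s$.

---

**Theorem 5.3.** *With probability at least $2/3$, the algorithm outputs $(1\pm\epsilon)F_k$. It uses pairwise independent hash functions and $O(\kappa k^2\epsilon^{-2-4/k}n^{1-2/k}\log(n)\log(m))$ bits, where the implied constant is absolute.*

*Proof.* Since $u^{-1/k}$ is decreasing and at least $1$ on $(0,1]$,
$$E(w_i)\le1+\int_0^1u^{-1/k}\,du\le3,\qquad E(w_i^2)\le4\int_0^1u^{-2/k}\,du=4\kappa.$$
No counter ever exceeds $\sum_iw_if_i$ in absolute value. By Markov's inequality, the algorithm therefore gives up with probability at most $0.03$. By Markov's and Hölder's inequalities, with probability at least $0.9$,
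$$\|y\|_2^2\le40\kappa\sum_if_i^2\le40\kappa\,n^{1-2/k}F_k^{2/k}.\tag{3}$$

Apply Lemma 2.2 to $V=(f_i^k)$, and apply Fact 5.1 conditionally on the offsets. With probability at least $0.67$, the algorithm does not give up and (1), (2) and (3) all hold. In that case the choice of $B$ gives, for every $i$,
$$|\hat f_i-f_i|\le\frac{|\hat y_i-y_i|}{w_i}\le\frac{4\|y\|_2}{\sqrt B}\,u_i^{1/k}\le\frac{\epsilon}{4k}\Big(\frac{F_k}{2s}\Big)^{1/k}u_i^{1/k}.$$
By Lemma 3.1, the output is $(1\pm\epsilon)F_k$.

The counters occupy $O(B\log n\log m)$ bits. The hash functions occupy $O(\log^2n)$ bits, which is $O(B\log n)$ because $\ln n\le\kappa n^{1/\kappa}\le B$. Step 3 scans the pairs $(i,j)$ and retains only the $s\le B$ largest values. Since $k/\epsilon\le B<n$, floating-point numbers of $O(\log(nm))$ bits represent these values with relative error $O(\epsilon)$, which is absorbed by rescaling $\epsilon$. The total is $O(B\log n\log m)$ bits. □

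**Corollary 5.4.** *([8, Theorem 5.5]) Let $g_1(n)=\log n$ and $g_t(n)=\log g_{t-1}(n)$. For every $k>2$ and every constant $t$, one pass and $O(k^2\epsilon^{-2-4/k}n^{1-2/k}g_t(n)\log(m)\log(nm))$ bits suffice to approximate $F_k$ within $1\pm\epsilon$, with error probability at most $1/3$.*

*Proof.* We have $\log n\le\log(nm)$, and $\kappa\le g_t(n)$ for all sufficiently large $n$. □

For $k\ge3$ we have $\kappa\le3$, so the bound is uniform in $k$. We claim no uniformity when $k$ tends to $2$ as $n$ grows. The argument of [8] also needs $k$ fixed, because the depth of recursion it requires grows like $1/(k-2)$.

**Remark 5.5.** A closing remark in [8] states that, for constant $\epsilon$, the factor $\log(m)\log(nm)$ can be replaced by $\log(n)(\log n+\log\log m)$. This also follows from our proof. A Morris counter [17] with base $1+a$ estimates a count $M$ without bias and with variance at most $aM^2$. Except with probability $\delta$, it uses $O(\log(1/a)+\log\log(M/\delta))$ bits. Store the positive and negative contributions to each $C_b$ in independent Morris counters, with $a=1/(nB)$ and $\delta=1/(2000BR)$. This adds at most $a(\sum_iy_i)^2\le\|y\|_2^2/B$ to the mean square error in Fact 5.1, so doubling $B$ restores the accuracy. The space becomes $O(B\log(n)(\log n+\log\log m))$ bits.
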